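\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\se}{\widehat{se}}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\title{Inference in Regression Discontinuity Designs\\ without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

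\begin{document}
\maketitle

\begin{abstract}
Continuity-based inference in regression discontinuity (RD) designs is usually
justified by independence, or weak dependence, across units or clusters. We show
that this assumption can be dropped. If the usual smoothness conditions hold for
each unit conditionally on the data of all other units, then the conventional
undersmoothed confidence interval, without clustering, is asymptotically valid
under otherwise arbitrary dependence. Units that violate the condition can be
grouped, and the groups need not be independent. At the rate-optimal bandwidth the
limit law need not be normal and the usual bias-aware critical value fails. We
give a valid replacement in closed form. The conventional interval also
withstands spillovers through an unknown network, as long as degrees are of
smaller order than the inverse bandwidth, and this order is sharp. The results
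identify which kinds of dependence call for clustering. Correlation of outcome
levels alone does not.
\end{abstract}

\section{Introduction}

A regression discontinuity (RD) design compares units whose running variable lies
just above a cutoff, and who are treated, with units just below it. The effect of
treatment is estimated by the gap between two local linear fits. Confidence
intervals for this gap rest on a central limit theorem for independent
observations \citep{htv,cct,ak20}.

Applied researchers rarely believe in that independence. \citet{nor}, henceforth
NOR, find clustered standard errors in about four out of five surveyed RD studies,
and they provide a theory for samples made up of many independent clusters. This
moves the independence assumption up one level without removing it. Election
results are correlated across states, test scores are correlated across schools,
and the treatment of one unit may affect others whom the researcher cannot name.
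It is then unclear at which level to cluster, or whether any level is adequate.

This paper makes three contributions. First, we show that RD inference requires no
independence, mixing, stationarity or ergodicity. It is enough that the familiar
smoothness conditions on the density of the running variable and on the regression
function hold for each cluster conditionally on all the others. Clusters may be
single units. For example, if each unit's running variable contains some
idiosyncratic noise, then the unclustered interval is valid for the average effect
on the sampled units near the cutoff, whatever the joint law of the potential
outcomes. The whole sample may form one strongly dependent group, and the variance
of the estimator may be random in the limit.

Second, we study the rate-optimal bandwidth, where bias and standard error are of
the same order. Under dependence the bias can be random and aligned with the
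noise. We show that every limit law is a normal law tilted by a Lipschitz
function. If the ratio of the bias bound to the standard error is $\kappa$, a
valid two-sided critical value is
\begin{equation}\label{eq:cv}
 \cv(\kappa)=\kappa+\Phi^{-1}\bigl(1-\alpha\Phi(\kappa)\bigr),
\end{equation}
where $\Phi$ is the standard normal distribution function. We prove that the
critical value used with independent data is too small. The correction is modest:
for $\alpha=0.05$ and $\kappa=1/2$ it replaces $2.18$ by $2.32$.

Third, we allow outcomes to depend on other units' treatments in an unknown way.
With bandwidth $h$, the conventional interval remains valid for the average direct
effect if each outcome responds to $o(1/h)$ other treatments. It can fail when
this number is of order $1/h$.

\subsection*{Related Literature}
The closest work is NOR, who extend \citet{bb} to independent clusters of unequal
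and growing sizes. It has long been known that localization can make weak
dependence negligible for kernel estimators \citep{hart,lc}. Our argument is
different. It uses the fact that RD weights cancel anything that is smooth through
the cutoff, and so it applies to strong dependence as well.

Our main assumption is a joint version of the condition of \citet{lee} that the
running variable has a smooth density given a unit's unobservables. \citet{cft}
and \citet{eiww} also base inference on randomness in the running variable, using
respectively exact local randomization and a known noise model. We assume neither.
In experiments, the principle that clustering should follow the assignment
mechanism and the target of inference is due to \citet{bdik} and \citet{aaiw}. Our
results give an RD counterpart in which assignments may be dependent and their
probabilities unknown. Bias-aware intervals for independent data are developed by
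\citet{ak18,ak20}.

On interference in RD designs, \citet{abh} work under local randomization and
\citet{oam} study identification. \citet{daf} obtain inference for direct and
indirect effects with an observed network under weak dependence. \citet{acr} show
that spillovers along the running variable can change the estimand, a case that
our conditions do not cover. We consider only the direct effect, but we need no
knowledge of the network and no weak dependence. Our estimand and influence
measures follow \citet{sah}, who study unknown interference in experiments.

The use of Stein's method to studentize conditionally centered sums without mixing
goes back to \citet{jk} and \citet{cj}, and we borrow this idea. \citet{deb}
treats dense interactions. These papers subtract the conditional means and
restrict how they depend on the other observations. In our problem the conditional
means are unknown, cannot be subtracted, and may depend on the other observations
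in any way compatible with a bound on their size. Non-normal limits caused by an
unknown drift appear in a sequential setting in \citet{ce}.

\subsection*{Plan of the Paper}
Section~\ref{sec:setting} describes the setting. Section~\ref{sec:main} gives the
main results under high-level conditions, and Section~\ref{sec:frameworks} relates
these conditions to concrete designs. Section~\ref{sec:interference} treats
interference. The Appendix contains the proofs.

\section{Setting and Preview of the Results}\label{sec:setting}

\subsection{Dependent Sampling}
We observe a running variable $X_i$ and an outcome $Y_i$ for units
$i=1,\dots,n$. The treatment indicator is $D_i=\1{X_i\ge0}$. The researcher fixes
a partition of the units into clusters $I_1,\dots,I_G$ of sizes $n_1,\dots,n_G$.
The choice $G=n$ means no clustering. We write $O_g=(X_i,Y_i)_{i\in I_g}$ and do
not assume that $O_1,\dots,O_G$ are independent.

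Let $\G$ be a $\sigma$-field that describes what is held fixed in the definition
of the treatment effect. It may be trivial, it may contain common shocks, or it
may contain all potential outcomes. The researcher does not need to observe it.
Define
\[
 \F_g=\G\vee\sigma(O_{g'}:g'\ne g).
\]
The joint law, the partition, $\G$ and a nonrandom bandwidth $h\to0$ may all
depend on $n$. Our results hold along every sequence that satisfies the stated
conditions. Put $U_i=X_i/h$, $J_i=\1{|U_i|\le1}$ and $N=\sum_iJ_i$.

\subsection{Estimators and Standard Error}
Let $k$ be a bounded symmetric density supported on $[-1,1]$. Let
$\wh\tau=\sum_iw_iY_i$ be the local linear RD estimator, that is, the difference
between the intercepts of the least squares regressions of $Y_i$ on $(1,X_i)$ with
weights $k(U_i)$ on the two sides of zero. With $\wh\varepsilon_i$ the residuals
of these regressions, the conventional standard error is given by
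\[
 \se^2=\sum_{g=1}^G\Bigl(\sum_{i\in I_g}w_i\wh\varepsilon_i\Bigr)^2 .
\]
For $G=n$ this is the Eicker--Huber--White (EHW) formula.

We also use the equivalent-kernel form of the estimator. Let $z(u)=(1,u)^\top$,
$e_1=(1,0)^\top$ and $\Gamma=\int_0^1k(u)z(u)z(u)^\top du$, and set
\[
 \psi_+(u)=e_1^\top\Gamma^{-1}z(u)k(u)\1{u\ge0},\qquad
 \psi_-(u)=\psi_+(-u)\1{u<0},\qquad \psi=\psi_+-\psi_- .
\]
Then $\int\psi_\pm(u)\,du=1$ and $\int u\psi_\pm(u)\,du=0$. Define
\[
 \wt\tau=\wt m_+-\wt m_-,\qquad
 \wt m_\pm=\frac{\sum_i\psi_\pm(U_i)Y_i}{\sum_i\psi_\pm(U_i)} .
\]
The estimators $\wh\tau$ and $\wt\tau$ are asymptotically equivalent under
undersmoothing.

\subsection{Preview of the Results}
Suppose that $Y_i=\mu(X_i)+\varepsilon_i$, where $\mu$ jumps by $\tau$ at zero and
the errors have an arbitrary joint law. Suppose also that $X_i$ has a smooth
density $f_i$ given all the errors and all other running variables. Conditionally
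on the same information, the mean of $\psi(U_i)Y_i$ is
\[
 h\int\psi(u)f_i(hu)\{\mu(hu)+\varepsilon_i\}\,du=hf_i(0)\tau+O(h^3).
\]
The error $\varepsilon_i$ and the slope of $f_i$ drop out of the leading term,
however they are related to the rest of the sample. Each unit's contribution to
the estimation error is therefore almost centered given all the others. This
property takes the place of independence. The remainders add up to a term of order
$h^2$, which is negligible under undersmoothing and produces the non-normal limit
otherwise.

\section{Valid Inference under High-Level Conditions}\label{sec:main}

\subsection{High-Level Conditions}
Call a function \emph{$K$-smooth} on an interval if its derivative is bounded by
$K$ and Lipschitz with constant $K$. The first assumption is the usual RD
smoothness condition, imposed conditionally on the other clusters.

\begin{assumption}\label{a:smooth}
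For every $g$ and $i\in I_g$, the law of $X_i$ given $\F_g$ has a density $f_i$ on
$[-h,h]$. With $\mu_i(x)=\E[Y_i\mid X_i=x,\F_g]$, there are random variables $K_i$
and $\G$-measurable random variables $t_i$ such that:
\begin{enumerate}
\item $f_i$ is $K_i$-smooth on $[-h,h]$, and $f_i\mu_i$ is $K_i$-smooth on
$[-h,0)$ and on $[0,h]$;
\item $(f_i\mu_i)(0^+)-(f_i\mu_i)(0^-)=f_i(0)\,t_i$;
\item $n^{-1}\sum_iK_i(1+|t_i|)$ is bounded in $L^2$.
\end{enumerate}
\end{assumption}

The functions $f_i$ and $\mu_i$ are random, and the way in which they depend on
the other clusters is unrestricted. Only the jump $t_i$ of $\mu_i$ must be
determined by $\G$. Our parameter of interest is
\[
 \tau^*=\frac1N\sum_iJ_it_i .
\]
If all $t_i$ equal a common $\tau$, then $\tau^*=\tau$ is the usual RD parameter.
If $\G$ contains all potential outcomes, then $t_i$ is the effect of treatment on
unit $i$, and $\tau^*$ is the average effect on the sampled units in the
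estimation window.

\begin{assumption}\label{a:effect}
Either {\upshape(a)} $t_i=\tau$ does not depend on $i$, or {\upshape(b)} all units
of any given cluster have the same value of $|X_i|$.
\end{assumption}

Condition (b) is automatic without clustering. It also covers units that share a
running variable, and opposing candidates whose vote margins are $X$ and $-X$.

The last general assumption concerns sample sizes and moments. Let
\[
 L_g=\sum_{i\in I_g}J_i(1+|Y_i|+|t_i|),\qquad
 s^2=\frac1{(nh)^2}\sum_g\E L_g^2 .
\]

\begin{assumption}\label{a:size}
{\upshape(i)} $\sum_g\E L_g=O(nh)$ and $nh/N=O_P(1)$.
{\upshape(ii)} $\sum_g\E L_g^4$ is finite and $o\bigl((\sum_g\E L_g^2)^2\bigr)$.
{\upshape(iii)} $s/\se=O_P(1)$.
\end{assumption}

Part (ii) says that no cluster dominates, and part (iii) says that the standard
error does not degenerate. They play the role of Assumption~1 in NOR, but they
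refer only to the partition used in $\se$. Without clustering, and with bounded
fourth moments near the cutoff, $s^2\asymp1/(nh)$ and part (ii) amounts to
$nh\to\infty$. Throughout, $\alpha\in(0,1/2)$ is fixed.

\subsection{Conventional Confidence Intervals}

\begin{theorem}\label{t:main}
Suppose that Assumptions~\ref{a:smooth}--\ref{a:size} hold and that $h^2=o(s)$.
Then
\[
 \liminf_{n\to\infty}
 P\bigl(|\wh\tau-\tau^*|\le\Phi^{-1}(1-\alpha/2)\,\se\bigr)\ge1-\alpha .
\]
Under Assumption~\ref{a:effect}(a),
$(\wh\tau-\tau)/\se\xrightarrow{d}\mathcal N(0,1)$.
\end{theorem}

When $s^2\asymp1/(nh)$, the bandwidth condition is $nh^5\to0$, as with independent
data. The theorem does not assert that $\se/s$ converges to a constant, and in
general it does not. When the $t_i$ differ, the interval can be conservative, as
is usual for sample average effects.

\subsection{Bias-Aware Confidence Intervals}
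To allow $h^2\asymp s$ we need a bound on the bias. Let
$\bar f_i=(2h)^{-1}\int_{-h}^hf_i(x)\,dx$, and define the pooled, density-weighted
regression function
\[
 \nu(x)=\frac{2h}{N}\sum_if_i(x)
 \bigl\{\mu_i(x)-\wt m_+\1{x\ge0}-\wt m_-\1{x<0}\bigr\}.
\]

\begin{assumption}\label{a:bias}
For known constants $M,M'\ge0$:
\begin{enumerate}
\item $\nu'$ is Lipschitz with constant $M+o_P(1)$ on $[-h,0)$ and on $[0,h]$;
\item $\bigl|\frac{2h}N\sum_i(f_i(0)-\bar f_i)(t_i-\tau^*)\bigr|\le(M'+o_P(1))h^2$.
\end{enumerate}
\end{assumption}

With i.i.d.\ data and a flat density, $M$ is the usual bound on the curvature of
the regression function. Part (ii) bounds the cost of averaging the effects over
the window instead of weighting them by the density at the cutoff. It holds with
$M'=0$ under Assumption~\ref{a:effect}(a). The bias bound is
\[
 \bar b=(c_kM+M')h^2,\qquad
 c_k=2\int_0^1\Bigl|\int_r^1\psi_+(u)(u-r)\,du\Bigr|\,dr .
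\]
For the triangular kernel, $\psi_+(u)=6(1-u)(1-2u)$ on $[0,1]$ and $c_k=1/10$,
which is the usual constant.

\begin{theorem}\label{t:bias}
Suppose that Assumptions~\ref{a:smooth}--\ref{a:bias} hold and that $h^2=O(s)$.
\begin{enumerate}
\item With $\cv$ defined in \eqref{eq:cv},
\[
 \liminf_{n\to\infty}
 P\bigl(|\wt\tau-\tau^*|\le\cv(\bar b/\se)\,\se\bigr)\ge1-\alpha .
\]
\item
$\liminf_nP\bigl(\wt\tau-\tau^*\le\bar b+\Phi^{-1}(1-\alpha)\,\se\bigr)\ge1-\alpha$,
and likewise for $\tau^*-\wt\tau$.
\item Under Assumption~\ref{a:effect}(a), the pair
$\bigl((\wt\tau-\tau)/\se,\ \bar b/\se\bigr)$ is tight. For any of its
subsequential limits $(T,\kappa)$, the conditional law of $T$ given $\kappa$ has a
density proportional to $\exp\{-x^2/2+\vartheta(x)\}$, where $\vartheta$ is
Lipschitz with constant $\kappa$.
\end{enumerate}
\end{theorem}

With independent data $\vartheta$ is linear and the limit is a shifted normal law.
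The corresponding critical value $\cv_0(\kappa)$ is the $1-\alpha$ quantile of
$|\mathcal N(\kappa,1)|$ \citep{ak20}. Among the laws in part (iii), the least
favorable one for a two-sided interval has $\vartheta(x)=\kappa|x|$, and it gives
\eqref{eq:cv}. By part (ii), one-sided bounds need no correction. The next result
shows that two-sided intervals do.

\begin{theorem}\label{t:fail}
Let $k$ be the triangular kernel, $h=n^{-1/5}$, $G=n$, $M>0$ and $M'=0$. There is
a sequence of data-generating processes that satisfies
Assumptions~\ref{a:smooth}, \ref{a:effect}(a), \ref{a:size} and~\ref{a:bias}, with
$s\asymp h^2$, for which the intervals $\wt\tau\pm\cv_0(\bar b/\se)\,\se$ and
$\wh\tau\pm\cv_0(\bar b/\se)\,\se$ have limiting coverage strictly below
$1-\alpha$.
\end{theorem}

\begin{remark}
We do not claim that $\vartheta(x)=\kappa|x|$ is attained under
Assumption~\ref{a:bias}. The smallest valid critical value lies between $\cv_0$
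and $\cv$, and we leave its exact value open. Little is at stake, since for
$\alpha=0.05$ the ratio $\cv/\cv_0$ peaks numerically at about $1.064$.
\end{remark}

\section{Asymptotic Frameworks}\label{sec:frameworks}

\subsection{Independent Clusters}
Suppose that clusters are independent, that $X_i$ has density $f$, and that
$\E[Y_i\mid X_i]=\mu(X_i)$. Take $\G$ trivial. Conditioning on $\F_g$ then changes
nothing, so Assumptions~\ref{a:smooth} and~\ref{a:effect}(a) reduce to smoothness
of $f$ and $f\mu$. This asks more of $f$ than NOR do. On the other hand, we do not
need their restriction that the other running variables in a cluster are
uninformative about the mean of $Y_i$. Spillovers and dynamic feedback within a
cluster are allowed.

\subsection{Arbitrarily Dependent Outcomes}
Now let $Y_i=y_i(X_i)$, where $y_1,\dots,y_n$ are random functions with any joint
law. Fix $h_0>0$, and let $\|y_i\|$ be the supremum of $|y_i|+|y_i'|+|y_i''|$ over
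$[-h_0,0)$ and $[0,h_0]$. The standard potential outcomes model is the case
$y_i(x)=Y_i(\1{x\ge0})$. Suppose that $X_i=\pm X_g^*$ for $i\in I_g$, with
nonrandom signs. This includes the case of no clustering.

\begin{proposition}\label{p:prim}
Let $\G=\sigma(y_1,\dots,y_n)$. Suppose that, for a constant $K$:
\begin{enumerate}
\item given $\G$ and $(X^*_{g'})_{g'\ne g}$, the variable $X_g^*$ has a density on
$[-h_0,h_0]$ that is $K$-smooth and bounded by $K$;
\item $\E\|y_i\|^4\le K$, $P(J_i=1)\ge h/K$, and $nh/N=O_P(1)$;
\item $\max_gn_g^2=o(h\sum_gn_g^2)$.
\end{enumerate}
Then Assumptions~\ref{a:smooth}, \ref{a:effect}(b) and~\ref{a:size}(i)--(ii) hold
with $t_i=y_i(0^+)-y_i(0^-)$ and $s^2\asymp\sum_gn_g^2/(n^2h)$. If $G=n$, then
Assumption~\ref{a:size}(iii) holds whenever the sample variance of
$\{y_i(0^+):J_i=1\}$ is bounded away from zero in probability.
\end{proposition}

Condition (i) places no limit on the strength or range of dependence among the
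running variables, as the first example shows.

\begin{example}
Let $X_i=V_i+\eta_i$. Suppose that the $\eta_i$ are independent of each other and
of $(V_j,y_j)_{j\le n}$, with densities that are $K$-smooth and bounded by $K$.
Each conditional density is then a mixture of shifts of the density of $\eta_i$,
so (i) holds for any joint law of $(V_j,y_j)_{j\le n}$. Condition (i) also holds
if, given $\G$, the running variables are jointly normal and the diagonal of their
precision matrix is bounded.
\end{example}

\begin{example}
Let $y_i(x)=\mu(x)+\varepsilon_i$, so that $t_i=\tau$. Under the conditions of
Proposition~\ref{p:prim} with $G=n$, and with $nh^5\to0$, the EHW $t$-statistic is
asymptotically standard normal. The errors may have factor structure, long memory,
or a few large clusters of unknown composition.
\end{example}

\begin{example}\label{e:levels}
Let $y_i(x)=y_i^0(x)+(\tau+\eta_i)\1{x\ge0}$, where the $y_i^0$ are continuous at
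zero and have any joint law. Suppose that the $\eta_i$ have mean zero, are
independent of $(X_j,y_j^0)_{j\le n}$, and are independent across the clusters of
some partition. With $\G=\sigma(y^0_1,\dots,y^0_n)$ we have
$\mu_i(x)=y_i^0(x)+\tau\1{x\ge0}$ and $t_i=\tau$. Theorem~\ref{t:main} then
concerns the population effect, although outcome levels may be dependent across
all clusters.
\end{example}

\subsection{Choice of Clusters}
These results suggest a simple rule. Units should be grouped when the data of one
would destroy the smoothness of another's running variable, as happens with shared
scores. If the target is the population effect, units with correlated treatment
\emph{effects} should be grouped as well. Correlation of outcome levels is not in
itself a reason to cluster.

Neither of the two reasons can be dropped. With shared scores, Lemma~2(ii) of NOR
shows that outcome covariances enter the leading variance. With a continuous joint
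density of the scores, their Lemma~1(ii) shows that clustering adds a variance
term proportional to
\[
 \sigma(0^+,0^+)-\sigma(0^+,0^-)-\sigma(0^-,0^+)+\sigma(0^-,0^-),
\]
where $\sigma(\cdot,\cdot)$ is the covariance function of two outcomes in the same
cluster. In Example~\ref{e:levels}, with independent clusters and $\eta$
independent of $y^0$, this expression equals $\operatorname{Cov}(\eta_i,\eta_j)$.
The added term thus reflects correlated effects only.

\section{Unknown Interference}\label{sec:interference}

Let $Y_i=Y_i(D_1,\dots,D_n)$ for fixed functions $Y_i:\{0,1\}^n\to[-K,K]$. Random
potential outcomes can be handled by conditioning on them. For $j\ne i$, let
$\delta_{ij}$ be the largest absolute change in $Y_i(\cdot)$ caused by switching
the treatment of unit $j$, and put $\delta_{ii}=0$. The researcher does not know
the $\delta_{ij}$. The target is the average direct effect in the window,
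\[
 \tau_{\rm dir}=\frac1N\sum_iJ_i\{Y_i(1,D_{-i})-Y_i(0,D_{-i})\},
\]
where the first argument is the unit's own treatment.

\begin{theorem}\label{t:int}
Let $G=n$, $nh\to\infty$, $nh^5\to0$ and $1/\se=O_P(\sqrt{nh})$. Suppose that the
density of $X_i$ given $X_{-i}$ is $K$-smooth on $[-h_0,h_0]$, with values in
$[1/K,K]$. If
\begin{equation}\label{eq:infl}
 \frac hn\sum_{i,j}\delta_{ij}^2\to0
 \qquad\text{and}\qquad
 \frac{h^4}n\sum_i\Bigl(\sum_j\delta_{ij}\Bigr)^2\to0,
\end{equation}
then
$\liminf_nP\bigl(|\wh\tau-\tau_{\rm dir}|\le\Phi^{-1}(1-\alpha/2)\,\se\bigr)\ge1-\alpha$.
\end{theorem}

Condition \eqref{eq:infl} holds if each outcome depends, in any way, on at most
$d=o(1/h)$ other treatments. It also holds if $\sum_j\delta_{ij}$ is bounded, even
when every unit affects every other. In experiments, interference of bounded
degree can already invalidate conventional variance estimators \citep{sah}. An RD
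design tolerates more because a unit's neighbors seldom lie in the window.

\begin{proposition}\label{p:sharp}
Let the $X_i$ be i.i.d.\ uniform on $[-1,1]$, and let $nh\to\infty$. Split the
units into groups of size $d$ with $dh\to c\in(0,\infty)$, and let $Y_i$ be the
product of $2D_j-1$ over the other members $j$ of the group of $i$. Then
$\tau_{\rm dir}=0$, and the EHW $t$-statistic satisfies
$\wh\tau/\se\xrightarrow{d}\mathcal N\bigl(0,\,1+c/\!\int\psi_+^2\bigr)$.
\end{proposition}

In this example the first expression in \eqref{eq:infl} tends to $4c$ and the
second to zero. The order $1/h$ therefore cannot be improved.

\section{Conclusion}
Smoothness of the running variable, which identifies the RD parameter, also
justifies inference once it is required to hold given the rest of the sample. No
separate independence assumption is needed, and a closed-form critical value
covers the rate-optimal bandwidth. The conditional smoothness requirement is
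substantive. In particular, it generally fails if a unit's treatment shifts the
running variable of a unit in another cluster. We have not treated that kind of
feedback, data-driven bandwidths, or higher-order local polynomials.

\appendix
\begin{center}\Large Appendix\end{center}

\section{Notation and Auxiliary Lemmas}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2$ norm, and
$C$ for constants that do not depend on $n$. This appendix uses
Assumptions~\ref{a:smooth} and~\ref{a:size}(i)--(ii). Put $\ell_g=L_g/(nhs)$. Then
\begin{equation}\label{eq:ell}
 \sum_g\E\ell_g^2=1,\qquad \sum_g\E\ell_g^4\to0,\qquad
 \sum_g\E\ell_g^3\to0,\qquad \E\max_g\ell_g^4\to0 .
\end{equation}
H\"older's inequality gives
$\sum_g\E L_g^2\le(\sum_g\E L_g)^{2/3}(\sum_g\E L_g^4)^{1/3}$, and so $s\to0$.
Define
\[
 \rho=\frac N{2nh},\qquad \rho_\pm=\frac1{nh}\sum_i\psi_\pm(U_i),\qquad
 m_\pm=\frac1{nh}\sum_i\psi_\pm(U_i)Y_i .
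\]
By Assumption~\ref{a:size}(i), $\rho$, $1/\rho$ and $m_\pm$ are $O_P(1)$.

\begin{lemma}\label{l:L2}
Let $\eta_g$ be square integrable and $\G\vee\sigma(O_g)$-measurable, and let
$b_g=\E[\eta_g\mid\F_g]$. Then
$\|\sum_g\eta_g\|_2\le(\sum_g\E|\eta_g|^2)^{1/2}+\|\sum_gb_g\|_2$.
\end{lemma}

\begin{proof}
Let $T=\sum_g\eta_g$. Since $T-\eta_g$ is $\F_g$-measurable and
$\E b_g^\top\eta_g=\E|b_g|^2\ge0$,
\[
 \E|T|^2=\sum_g\E|\eta_g|^2+\sum_g\E b_g^\top(T-\eta_g)
 \le\sum_g\E|\eta_g|^2+\Bigl\|\sum_gb_g\Bigr\|_2\|T\|_2 .
\]
Solve this quadratic inequality for $\|T\|_2$.
\end{proof}

\begin{lemma}\label{l:sums}
Let $q$ be a bounded function supported on $[-1,1]$ with $\int q=0$. Then
$(nh)^{-1}\sum_iq(U_i)=O_P(h+s)$. If also $\int uq(u)\,du=0$, the order is
$O_P(h^2+s)$. If $q$ vanishes on one side of zero, then
$(nh)^{-1}\sum_iq(U_i)Y_i=O_P(h+s)$.
\end{lemma}

\begin{proof}
For $i\in I_g$, $\E[q(U_i)\mid\F_g]=h\int q(u)f_i(hu)\,du$. By Taylor's theorem
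this is at most $CK_ih^2$ in absolute value, and at most $CK_ih^3$ in the second
case. In the third case use $f_i\mu_i$ in place of $f_i$. Now apply
Lemma~\ref{l:L2} to the cluster sums, whose second moments add up to at most
$Cs^2$.
\end{proof}

Taking $q=\psi_\pm-\frac12\mathbf 1_{[-1,1]}$ gives $\rho_\pm=\rho+o_P(1)$. Hence
$\wt m_\pm=m_\pm/\rho_\pm=O_P(1)$.

\begin{lemma}\label{l:lin}
We have $\wh\tau-\wt\tau=O_P((h+s)^2)$ and $\se^2/s^2=\sum_g\Delta_g^2+o_P(1)$,
where
\[
 \Delta_g=\frac1{\rho nhs}\sum_{i\in I_g}
 \bigl\{\psi_+(U_i)(Y_i-\wt m_+)-\psi_-(U_i)(Y_i-\wt m_-)\bigr\}.
\]
\end{lemma}

\begin{proof}
We treat the right side of the cutoff; the left side is symmetric. Let
$k_+(u)=k(u)\1{u\ge0}$ and
\[
 \wh\Gamma=\frac1{nh}\sum_ik_+(U_i)z(U_i)z(U_i)^\top,\qquad
 Q=\frac1{nh}\sum_ik_+(U_i)z(U_i)(Y_i-\wt m_+).
\]
Lemma~\ref{l:sums}, applied to $k_+zz^\top-\frac12\Gamma\mathbf 1_{[-1,1]}$, gives
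\begin{equation}\label{eq:Gamma}
 \wh\Gamma=\rho\Gamma+O_P(h+s).
\end{equation}
By definition, $\sum_i\psi_+(U_i)(Y_i-\wt m_+)=0$. This shows that
$e_1^\top\Gamma^{-1}Q=0$. It also lets us replace $k_+z$ in $Q$ by
$k_+z-\psi_+\int k_+z$, which integrates to zero. Lemma~\ref{l:sums} then gives
$Q=O_P(h+s)$.

The coefficients in the regression of $Y_i$ on $z(U_i)$ are
$\wt m_+e_1+\wh\Gamma^{-1}Q$. The intercept therefore differs from $\wt m_+$ by
$e_1^\top\{\wh\Gamma^{-1}-(\rho\Gamma)^{-1}\}Q=O_P((h+s)^2)$. Uniformly over
$0\le U_i\le1$, we also have
\[
 nh\,w_i=\psi_+(U_i)/\rho+O_P(h+s),\qquad
 \wh\varepsilon_i=Y_i-\wt m_++O_P(h+s).
\]
Thus $|s^{-1}\sum_{i\in I_g}w_i\wh\varepsilon_i-\Delta_g|\le O_P(h+s)\,\ell_g$ and
$|\Delta_g|\le O_P(1)\,\ell_g$, uniformly in $g$. Since $\sum_g\ell_g^2=O_P(1)$,
the second claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{t:main}--\ref{t:fail}}

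\subsection{An Exact Representation}
Until Appendix~\ref{s:fail}, Assumptions~\ref{a:smooth}--\ref{a:size} hold and
$h^2=O(s)$. Define
\[
 \xi_g=\frac1{nhs}\sum_{i\in I_g}
 \begin{pmatrix}\psi(U_i)Y_i-J_it_i/2\\ \psi_+(U_i)-J_i/2\\ \psi_-(U_i)-J_i/2\end{pmatrix},
 \qquad
 \gamma=\frac1\rho\begin{pmatrix}1\\-\wt m_+\\ \wt m_-\end{pmatrix},
 \qquad \beta_g=\E[\xi_g\mid\F_g].
\]
Put $S=\sum_g\xi_g$, $B=\sum_g\beta_g$, $V=\sum_g\xi_g\xi_g^\top$,
$Z_n=\gamma^\top S$ and $v_n=\gamma^\top V\gamma$. Since
$m_\pm=\wt m_\pm\rho_\pm$ and $(2nh)^{-1}\sum_iJ_it_i=\rho\tau^*$, we have exactly
\begin{equation}\label{eq:rep}
 \wt\tau-\tau^*=sZ_n .
\end{equation}
Clearly $|\xi_g|\le C\ell_g$. By Taylor's theorem and Assumption~\ref{a:smooth},
for $i\in I_g$ the conditional means of $\psi_\pm(U_i)$ and $J_i/2$ given $\F_g$
all equal $hf_i(0)+O(K_ih^3)$. That of $\psi(U_i)Y_i$ equals
$hf_i(0)t_i+O(K_ih^3)$. Hence
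\begin{equation}\label{eq:beta}
 \Bigl\|\sum_g|\beta_g|\Bigr\|_2\le Ch^2/s=O(1).
\end{equation}
Lemma~\ref{l:L2} now gives $\|S\|_2=O(1)$, and so $\wt\tau-\tau^*=O_P(s)$.

\begin{lemma}\label{l:var}
$\se^2/s^2\ge v_n-o_P(1)$. Under Assumption~\ref{a:effect}(a),
$\se^2/s^2=v_n+o_P(1)$.
\end{lemma}

\begin{proof}
Direct substitution gives $\Delta_g=\gamma^\top\xi_g+r_g$, where
$r_g=(2\rho nhs)^{-1}\sum_{i\in I_g}J_i(t_i-\wt\tau)$. Under (a),
$|r_g|\le O_P(s)\ell_g$ uniformly in $g$, and Lemma~\ref{l:lin} gives the claim.

Under (b) it suffices to show that $\sum_gr_g\xi_g=o_P(1)$. Let
$c_g=\sum_{i\in I_g}t_i/(2nhs)$ and $d_g=n_g/(2nhs)$, which are $\G$-measurable.
Either $\xi_g=0$, or the whole cluster lies in the window and $|c_g|+d_g\le\ell_g$.
In both cases $r_g\xi_g=\rho^{-1}(c_g-\wt\tau d_g)\xi_g$. Fix $\epsilon>0$. Since
$\max_g\ell_g=o_P(1)$, with probability tending to one
\[
 \sum_gc_g\xi_g=\sum_gc_g\1{|c_g|\le\epsilon}\,\xi_g .
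\]
By Lemma~\ref{l:L2} and \eqref{eq:beta}, the right side has $L^2$ norm at most
$C\epsilon$. Thus $\sum_gc_g\xi_g=o_P(1)$, and the same argument applies to $d_g$.
\end{proof}

\begin{lemma}\label{l:drift}
Under Assumption~\ref{a:bias}, $|\gamma^\top B|\le\bar b/s+o_P(1)$.
\end{lemma}

\begin{proof}
We have $\rho nh=N/2$, $\E[J_i\mid\F_g]=2h\bar f_i$ for $i\in I_g$, and
$\nu(0^+)-\nu(0^-)=(2h/N)\sum_if_i(0)(t_i-\wt\tau)$. Writing the conditional means
as integrals gives
\[
 s\gamma^\top B=\Bigl\{\int\psi(u)\nu(hu)\,du-\nu(0^+)+\nu(0^-)\Bigr\}
 +\frac{2h}N\sum_i(f_i(0)-\bar f_i)(t_i-\wt\tau).
\]
For $u\in[0,1]$,
$\nu(hu)=\nu(0^+)+\nu'(0^+)hu+h^2\int_0^u(u-r)\nu''(hr)\,dr$, and similarly on the
left. The term in braces is therefore at most $c_k(M+o_P(1))h^2$ in absolute
value. Since $|f_i(0)-\bar f_i|\le K_ih^2$, replacing $\wt\tau$ by $\tau^*$ changes
the last sum by $O_P(h^2s)$. Now use Assumption~\ref{a:bias}(ii) and $h^2=O(s)$.
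\end{proof}

\subsection{The Limit Laws}

\begin{lemma}\label{l:limit}
Suppose that $|\gamma^\top B|\le b+o_P(1)$ for a constant $b\ge0$. Every
subsequence has a further subsequence along which
$(Z_n,v_n)\xrightarrow{d}(Z,v)$, where the limit has the following properties. On
$\{v=0\}$, $|Z|\le b$. On $\{v>0\}$, the law of $Z/\sqrt v$ given $v$ has a density
proportional to $\exp\{-x^2/2+\vartheta(x)\}$, with $\vartheta$ Lipschitz with
constant $b/\sqrt v$.
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate Stein identity.}
Let $A=(\rho,\rho_+,\rho_-,m_+,m_-,V)$. Then $A=\sum_gA_g$, where $A_g$ is
$\G\vee\sigma(O_g)$-measurable and $|A_g|\le C(s\ell_g+\ell_g^2)$. Let $F(x,a)$ be
a smooth, compactly supported function with values in $\R^3$. Write $F=F(S,A)$ and
$F_g=F(S-\xi_g,A-A_g)$. Since $F_g$ is $\F_g$-measurable,
$\E(\xi_g-\beta_g)^\top F_g=0$. Therefore
\[
 \E(S-B)^\top F=\sum_g\E(\xi_g-\beta_g)^\top(F-F_g).
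\]
By Taylor's theorem, $F-F_g=\nabla_xF(S,A)\xi_g+O(|\xi_g|^2+|A_g|)$, and also
$F-F_g=O(|\xi_g|+|A_g|)$. Use the first expansion against $\xi_g$ and the second
against $\beta_g$. This gives
\[
 \bigl|\E(S-B)^\top F-\E\tr(V\nabla_xF)\bigr|
 \le C\sum_g\E(\ell_g^3+s\ell_g^2)
 +C\Bigl\|\sum_g|\beta_g|\Bigr\|_2\Bigl\|\max_g(\ell_g+\ell_g^2)\Bigr\|_2 .
\]
The right side tends to zero by \eqref{eq:ell} and \eqref{eq:beta}.

\emph{Step 2: passing to the limit.}
The sequence $(S,A,B)$ is tight. Pass to a subsequence along which it converges in
law, and use the same letters for the limit. Then $\rho=\rho_+=\rho_->0$ almost
surely. The vector $\gamma$ is a smooth function $\gamma(a)$ on the open set where
these three coordinates are positive. Put $Z=\gamma^\top S$,
$v=\gamma^\top V\gamma$ and $\theta=\gamma^\top B$. Then
$(Z_n,v_n)\xrightarrow{d}(Z,v)$ and $|\theta|\le b$.

The functions $S^\top F$ and $\tr(V\nabla_xF)$ are bounded and continuous in
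$(S,A)$, and $B^\top F$ is uniformly integrable by \eqref{eq:beta}. The limit thus
satisfies $\E(S-B)^\top F=\E\tr(V\nabla_xF)$. Choose
\[
 F(x,a)=\gamma(a)\,\varphi(\gamma(a)^\top x)\,\omega(a)\,\chi(x/r).
\]
Here $\varphi$, $\omega$ and $\chi$ are smooth and compactly supported, $\omega$ is
supported in the open set above, and $\chi=1$ near zero. Letting $r\to\infty$ and
using dominated convergence,
\[
 \E\bigl[\omega(A)\{(Z-\theta)\varphi(Z)-v\varphi'(Z)\}\bigr]=0 .
\]
As $\omega$ is arbitrary, the expression in braces has conditional mean zero given
$A$, and hence given $v$. By separability, this holds almost surely for all
$\varphi$ at once.

\emph{Step 3: solving the identity.}
Fix such a value of $v$. Let $\Pi$ be the conditional law of $Z$, and let
$\bar\theta(x)\in[-b,b]$ be a version of $\E[\theta\mid Z=x,v]$. Step~2 says that
\[
 v\,\Pi'=(\bar\theta(x)-x)\,\Pi
\]
in the sense of distributions. If $v=0$, then $\Pi$ is concentrated on
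$\{x=\bar\theta(x)\}\subset[-b,b]$. If $v>0$, then $\Pi'$ is a locally finite
signed measure, so $\Pi$ has a locally bounded density $p$. The equation then shows
that $p$ is locally Lipschitz, with $p'=(\bar\theta-x)p/v$ almost everywhere. Thus
$p(x)\propto\exp\{-x^2/(2v)+\int_0^x\bar\theta/v\}$. Rescaling by $\sqrt v$
completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bias}}\label{s:bias}
It suffices to argue along subsequences on which $\bar b/s\to b$ and the
convergence in Lemma~\ref{l:limit} holds. That lemma applies by
Lemma~\ref{l:drift}.

Let $T$ have a density proportional to $\exp\{-x^2/2+\vartheta(x)\}$, with
$\vartheta$ Lipschitz with constant $\kappa$. On $x>0$, the ratio of the density of
$|T|$ to the $\mathcal N(\kappa,1)$ density is proportional to
$e^{\vartheta(x)-\kappa x}+e^{\vartheta(-x)-\kappa x}$, which is nonincreasing. So
$|T|$ is stochastically smaller than an $\mathcal N(\kappa,1)$ variable conditioned
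to be positive. For $c\ge0$ this means
\begin{equation}\label{eq:tail}
 P(|T|\ge c)\le\frac{\Phi(\kappa-c)}{\Phi(\kappa)},
\end{equation}
and the bound equals $\alpha$ at $c=\cv(\kappa)$. In the same way, $T$ and $-T$ are
stochastically smaller than $\mathcal N(\kappa,1)$.

For $\sigma>0$ let
\[
 H(b,\sigma)=\sigma\cv(b/\sigma)=b+\sigma\,\Phi^{-1}\bigl(1-\alpha\Phi(b/\sigma)\bigr).
\]
This function is continuous, increasing in $\sigma$, and larger than $b$. Fix
$\delta>0$. By Assumption~\ref{a:size}(iii), there is an $\epsilon>0$ with
$\limsup_nP(\se/s<\epsilon)\le\delta$. By \eqref{eq:rep}, Lemma~\ref{l:var} and the
portmanteau theorem,
\[
 \limsup_nP\bigl(|\wt\tau-\tau^*|>\cv(\bar b/\se)\,\se\bigr)
 \le\delta+P\bigl(|Z|\ge H(b,\max\{\epsilon,\sqrt v\})\bigr).
\]
On $\{v=0\}$ the last event has probability zero, since $|Z|\le b$. Given $v>0$, it
implies $|Z|/\sqrt v\ge\cv(b/\sqrt v)$, which has probability at most $\alpha$ by
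\eqref{eq:tail}. As $\delta$ is arbitrary, part (i) follows. Part (ii) follows in
the same way with $H(b,\sigma)=b+\sigma\Phi^{-1}(1-\alpha)$.

Under Assumption~\ref{a:effect}(a), Lemma~\ref{l:var} and
Assumption~\ref{a:size}(iii) imply that $v>0$ almost surely. The limit in part
(iii) is then $(Z/\sqrt v,\,b/\sqrt v)$, and Lemma~\ref{l:limit} gives its
form.\qed

\subsection{Proof of Theorem~\ref{t:main}}
By \eqref{eq:beta} and $h^2=o(s)$, Lemma~\ref{l:limit} applies with $b=0$. Thus
$Z\mid v\sim\mathcal N(0,v)$. By Lemma~\ref{l:lin}, $\wh\tau-\wt\tau=o_P(s)$. The
argument of Appendix~\ref{s:bias}, with $\bar b=0$ and
$\cv(0)=\Phi^{-1}(1-\alpha/2)$, gives the first claim. Under
Assumption~\ref{a:effect}(a), every subsequential limit of $(\wh\tau-\tau)/\se$ has
the law of $Z/\sqrt v$, which is standard normal.\qed

\subsection{Proof of Theorem~\ref{t:fail}}\label{s:fail}
Let $Y_i=(-1)^i$, let $\G$ be trivial, and note that $h^2=(nh)^{-1/2}$. Let $\zeta$
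be an odd, compactly supported function with a Lipschitz derivative and with
$\zeta(u)=u|u|/2$ on $[-1,1]$. Define
\[
 R=h^2\sum_iY_i\zeta(U_i),\qquad \Lambda(r)=\tfrac12\log\cosh(2Mr).
\]
Let $P_0$ be the uniform law on $[-1,1]^n$. We let $(X_1,\dots,X_n)$ have density
proportional to $e^{\Lambda(R)}$ with respect to $P_0$.

\emph{Behavior under $P_0$.} Here $N/(nh)\to1$, $\rho_\pm\to1/2$ and
$\wt m_\pm\to0$ in probability. Assumption~\ref{a:smooth} holds with $K_i=0$, so
the proof of Lemma~\ref{l:lin} gives $\wh\tau-\wt\tau=O_P(h^4)$. It also gives
$\se^2/h^4\to\sigma^2=2\int\psi^2$. By the Lindeberg theorem, $(\wt\tau/h^2,R)$
converges to a centered normal pair $(T,R_\infty)$ with
\[
 \operatorname{Var}T=\sigma^2,\qquad
 \operatorname{Cov}(T,R_\infty)=\int\psi\zeta=-\tfrac1{10}.
\]
This pair is nondegenerate because $\psi$ and $\zeta$ are not proportional.

Under $P_0$, $R$ is a sum of independent, centered, uniformly bounded terms with
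bounded total variance. Each of its exponential moments is therefore bounded in
$n$. Since $0\le\Lambda(r)\le M|r|$, the likelihood ratio is bounded in $L^2(P_0)$.
The statements in probability above thus carry over to our law. The limit of
$(\wt\tau/h^2,R)$ becomes the normal law tilted by $e^{\Lambda(R_\infty)}$.

\emph{Verification of the assumptions.} Let $R_{-i}$ be $R$ without its $i$th term.
Then $\mu_i\equiv Y_i$, $t_i=0$, and
$f_i(x)\propto\exp\Lambda(R_{-i}+h^2Y_i\zeta(x/h))$. Since $|\Lambda'|\le M$ and
$\Lambda''$ is bounded, uniformly in $i$ and $|x|\le h$ we have
\[
 f_i=\tfrac12+O(h^2),\qquad f_i'=O(h),\qquad |f_i''|\le M/2+O(h^2).
\]
Assumptions~\ref{a:smooth}, \ref{a:effect}(a) and~\ref{a:size} follow, with
$s\asymp h^2$. Moreover,
\[
 |\nu''|\le\frac{nh}N\,(M+O(h^2))\,(1+\max_\pm|\wt m_\pm|)=M+o_P(1),
\]
which is Assumption~\ref{a:bias}.

\emph{Coverage.} Let $c=\sigma\cv_0(M/(10\sigma))$ and
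$\pi(r)=P(|T|>c\mid R_\infty=r)$. The function $\pi$ is even and strictly
increasing in $|r|$, and it is unaffected by tilts that depend only on $R_\infty$.
Under the tilt $\cosh(MR_\infty)$, the law of $T$ is an equal mixture of
$\mathcal N(\pm M/10,\sigma^2)$. So $\pi(R_\infty)$ has mean exactly $\alpha$ under
that tilt. The ratio $e^{\Lambda(r)}/\cosh(Mr)$ is also even and strictly
increasing in $|r|$, because $\tanh(2Mr)>\tanh(Mr)$ for $r>0$. Two strictly
increasing functions of $|R_\infty|$ have positive covariance. Hence
$\pi(R_\infty)$ has mean larger than $\alpha$ under the tilt
$e^{\Lambda(R_\infty)}$. This mean is the limiting probability that either interval
misses $\tau=0$.\qed

\section{Proofs for Sections~\ref{sec:frameworks} and~\ref{sec:interference}}

\subsection{Proof of Proposition~\ref{p:prim}}
Here $\F_g$ is generated by $\G$ and the other scores, and $\mu_i=y_i$. So
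Assumption~\ref{a:smooth} holds with $K_i=C(1+\|y_i\|)$, since
$|t_i|\le2\|y_i\|$. Assumption~\ref{a:effect}(b) holds by construction. From
$P(J_i=1\mid\G)\le2Kh$ we get $\E L_g^r\le Cn_g^rh$ for $r=1,2,4$. We also have
$\E L_g^2\ge n_g^2h/K$. This gives the order of $s$ and
Assumption~\ref{a:size}(i)--(ii).

Now let $G=n$, so that $s^2\asymp1/(nh)$. Write $y_i^+=y_i(0^+)$ and
$\lambda=\int\psi_+^2$. For $r=0,1,2$, Lemma~\ref{l:L2} gives
\[
 \frac1{nh}\sum_i\{\psi_+^2(U_i)-\lambda J_i/2\}(y_i^+)^r=O_P(h+s).
\]
Also $|Y_i-y_i^+|\le h\|y_i\|$ when $0\le U_i\le1$. Therefore
\[
 \frac1{nh}\sum_i\psi_+^2(U_i)(Y_i-\wt m_+)^2
 =\lambda\rho\cdot\frac1N\sum_iJ_i(y_i^+-\wt m_+)^2+o_P(1).
\]
The last average is at least the sample variance of the $y_i^+$ in the window.
Lemma~\ref{l:lin} now gives Assumption~\ref{a:size}(iii).\qed

\subsection{Proof of Theorem~\ref{t:int}}
Let $W=\{i:J_i=1\}$, and let $\G$ be generated by $W$ and $(X_i)_{i\notin W}$. For
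$i\in W$, the density of $U_i$ given $\G$ and $X_{-i}$ has first derivative $O(h)$
and second derivative $O(h^2)$. Hence, for bounded $q$ with $\int_{-1}^1q=0$,
\begin{equation}\label{eq:center}
 |\E[q(U_i)\mid\G,X_{-i}]|\le\beta,
\end{equation}
where $\beta=Ch$ in general and $\beta=Ch^2$ if also $\int_{-1}^1uq(u)\,du=0$.

For $i\in W$ and $d\in\{0,1\}$, let $Y_i^0(d)$ be the average of $Y_i(d,\cdot)$
over all treatment vectors of the other units in $W$. The treatments outside $W$
are kept at their realized values, so $Y_i^0(d)$ is $\G$-measurable. Put
$Y_i^0(d)=0$ for $i\notin W$. Let $R_{i,d}=Y_i(d,D_{-i})-Y_i^0(d)$ and
$\sigma_j=2D_j-1$. In Steps~1 and~2 we fix $d$, write $R_i=R_{i,d}$, and let
$\|\cdot\|$ denote the $L^2$ norm conditional on $\G$.

\emph{Step 1: the remainders are small.} Define
\[
 r^2=\frac1{nh}\sum_{i\in W}\|R_i\|^2,\qquad
 \iota^2=\frac1{nh}\sum_{i,j\in W}\delta_{ij}^2 .
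\]
Averaging out the signs one at a time gives $R_i=\sum_{j\in W}c_{ij}\sigma_j$.
Here $|c_{ij}|\le\delta_{ij}/2$, and $c_{ij}$ depends only on $\G$ and the signs
with index below $j$. By \eqref{eq:center}, the conditional mean of $\sigma_j$
given these variables is $O(h)$. Splitting $R_i$ into a martingale and its
compensator,
\[
 \|R_i\|^2\le C\sum_{j\in W}\delta_{ij}^2+Ch^2\Bigl(\sum_{j\in W}\delta_{ij}\Bigr)^2 .
\]
Any $m$ distinct units all lie in $W$ with probability at most $(2Kh)^m$. Therefore
\[
 \E(r^2+\iota^2)\le\frac{Ch}n\sum_{i,j}\delta_{ij}^2
 +\frac{Ch^4}n\sum_i\Bigl(\sum_j\delta_{ij}\Bigr)^2\to0 .
\]

\emph{Step 2: weighted sums of the remainders.} Let $q$ be as in
\eqref{eq:center}, and put $q_i=q(U_i)$ and $T=\sum_iq_iR_i$. In this step all sums
run over $W$ and all expectations are conditional on $\G$. We show that
\begin{equation}\label{eq:T}
 T/(nh)=o_P\bigl((nh)^{-1/2}+\beta\bigr).
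\end{equation}
For $j\ne i$ write $R_j=R_j^{(i)}+\sigma_iG_{ji}$, where $R_j^{(i)}$ and $G_{ji}$
depend on neither $U_i$ nor $U_j$, and $|G_{ji}|\le\delta_{ji}/2$. Then
\[
 T=T^{(i)}+q_iR_i+\sigma_i\sum_{j\ne i}q_jG_{ji},\qquad
 T^{(i)}=\sum_{j\ne i}q_jR_j^{(i)} .
\]
Substitute this into $\|T\|^2=\sum_i\E[q_iR_iT]$. Since $R_iT^{(i)}$ does not
depend on $U_i$, \eqref{eq:center} gives
\[
 |\E[q_iR_iT^{(i)}]|\le\beta\|R_i\|\,\|T^{(i)}\|
 \le\beta\|R_i\|\Bigl(\|T\|+C\|R_i\|+C\sum_j\delta_{ji}\Bigr).
\]
Next write $R_i=R_i^{(j)}+\sigma_jG_{ij}$. The product
$q_i\sigma_iR_i^{(j)}G_{ji}$ does not depend on $U_j$, so
\[
 |\E[q_i\sigma_iq_jR_iG_{ji}]|\le C\beta\|R_i\|\delta_{ji}+C\delta_{ij}\delta_{ji}.
\]
Summing these bounds and using the Cauchy--Schwarz inequality,
\[
 \|T\|^2\le\beta\sqrt{Nnh}\;r\,\|T\|+Cnh\,(r^2+\iota^2)+Cnh\,\beta\sqrt N\,r\iota .
\]
Hence $\|T\|\le C\sqrt{nh}\,(r+\iota)(1+\beta\sqrt N)$. As $N=O_P(nh)$, Step~1
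gives \eqref{eq:T}.

\emph{Step 3: a sample without interference.} Consider the data
$(X_i,Y_i^0(D_i))$, with estimator $\wh\tau^0$ and standard error $\se^0$.
Assumption~\ref{a:smooth} holds for these data with $t_i=Y_i^0(1)-Y_i^0(0)$ and
$K_i=CJ_i/h$, because $\E N^2\le C(nh)^2$. Assumption~\ref{a:effect}(b) is
automatic. By successive conditioning, $N$ stochastically dominates a binomial
variable with parameters $n$ and $2h/K$. Thus Assumption~\ref{a:size}(i)--(ii)
holds, with $s^2\asymp1/(nh)$ and $h^2=o(s)$.

For fixed running variables, $\se$ is a seminorm of the outcome vector. By
\eqref{eq:Gamma}, its value at a vector $y$ is at most
$O_P(1)(nh)^{-1}(\sum_{i\in W}y_i^2)^{1/2}$. Step~1 therefore gives
$\se-\se^0=o_P(s)$. In particular Assumption~\ref{a:size}(iii) holds for $\se^0$,
and Theorem~\ref{t:main} applies to $(\wh\tau^0,\se^0,\tau^*)$.

\emph{Step 4: comparison of the estimators.} Let
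$\bar R_d=N^{-1}\sum_{i\in W}R_{i,d}$, which is $o_P(1)$ by Step~1. Then
$\tau_{\rm dir}-\tau^*=\bar R_1-\bar R_0$. On the right of the cutoff, the two
fitted intercepts differ by $\bar R_1+e_1^\top\wh\Gamma^{-1}Q'$, where
\[
 Q'=\frac1{nh}\sum_{i\in W}
 \Bigl\{k_+(U_i)z(U_i)-\tfrac12\textstyle\int k_+z\Bigr\}(R_{i,1}-\bar R_1).
\]
The constant in braces may be inserted because $R_{i,1}-\bar R_1$ sums to zero over
$W$. By \eqref{eq:T} and Lemma~\ref{l:sums}, $Q'=o_P(h+s)$. The weight function in
$e_1^\top\Gamma^{-1}Q'$ is $\psi_+-\frac12$, which is also orthogonal to $u$. Hence
$e_1^\top\Gamma^{-1}Q'=o_P(h^2+s)$. With \eqref{eq:Gamma} we obtain
\[
 e_1^\top\wh\Gamma^{-1}Q'=o_P(h^2+s)+o_P((h+s)^2)=o_P(s).
\]
The left side of the cutoff is symmetric, so
$\wh\tau-\tau_{\rm dir}=\wh\tau^0-\tau^*+o_P(s)$. Apply Theorem~\ref{t:main} at a
level $\alpha'>\alpha$, and let $\alpha'\downarrow\alpha$.\qed

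\subsection{Proof of Proposition~\ref{p:sharp}}
No outcome depends on the unit's own treatment, so $\tau_{\rm dir}=0$. The
$n/d\asymp nh$ groups are i.i.d., and the number of members of a group in the
window has bounded moments of every order. Each $Y_i$ has mean zero and is
independent of $X_i$. It follows that $\wh\Gamma\to\Gamma/2$ in probability, that
$(nh)^{-1}\sum_ik_+(U_i)z(U_i)Y_i=O_P((nh)^{-1/2})$, and likewise on the left. Thus
\[
 \sqrt{nh}\,\wh\tau=\frac2{\sqrt{nh}}\sum_i\psi(U_i)Y_i+o_P(1),\qquad
 nh\,\se^2\xrightarrow{P}4\int\psi_+^2 .
\]
Let $\pi$ be the product of all signs $2D_j-1$ in a group. It is a symmetric sign,
independent of the $|X_j|$. The group's contribution to $\sum_i\psi(U_i)Y_i$ equals
$\pi\sum_i\psi_+(|U_i|)$. It has mean zero, a bounded fourth moment, and variance
$dh\int\psi_+^2+d(d-1)h^2$. By Lyapunov's theorem,
$\sqrt{nh}\,\wh\tau\xrightarrow{d}\mathcal N(0,\,4\int\psi_+^2+4c)$.\qed

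\end{document}
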